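\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\EQ}{\mathcal{EQ}^{\subseteq}}
\newcommand{\Pre}{{\preceq}^{\subseteq}}
\newcommand{\Suc}{{\preceq}^{\subseteq}_{\mathrm{succ}}}
\newcommand{\Bet}{\ensuremath{\mathrm{FO}^2[{\sqsubset},{<},\mathrm{bet}]}}
\newcommand{\NExp}{\textsc{NExpTime}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\AAA}{\boldsymbol{\alpha}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
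\newcommand{\cS}{\mathcal{S}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\high}{\mathrm{high}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\Go}{\mathrm{Go}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Two-Variable Logic for Infinite Hierarchically Ordered Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiuk, Kiero\'nski and Michielini determined the complexity of finite satisfiability for three extensions of two-variable logic, \FOt, by ordered hierarchical data, and left general satisfiability open. We settle all three cases. The problem is \NExp-complete for a linear order with nested equivalences, and also for nested total preorders. It is \ExpSpace-complete for nested total preorders with their successors. The last bound survives the addition of an independent linear order, for both general and finite satisfiability, with arbitrary further binary relations. In particular, general satisfiability of \FOt{} with two linear orders is \ExpSpace-complete.
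\end{abstract}

\section{Introduction}

Data often come in layers: operations belong to transactions, and transactions belong to sessions. Fiuk, Kiero\'nski and Michielini~\cite{FKM} model such data in the two-variable fragment \FOt{} by chains of nested equivalences or nested total preorders, and obtain tight bounds for finite models. A system that never terminates has no finite model, however, and even $\forall x\exists y.\,x<y$ requires an infinite one. The complexity of satisfiability over arbitrary structures is the problem left open in~\cite{FKM}.

We solve this problem, and then go on to a logic in which an ordered hierarchy and a second, unrelated order are present together. Throughout, \emph{satisfiability} refers to arbitrary structures, with no restriction on order types.

\subsection{Logics of Interest and Our Results}

Formulas use two variables, equality, constants, and any unary and binary \emph{common} symbols. The \emph{special} symbols, listed in brackets, have constrained interpretations. The length of a chain of special symbols is part of the input.

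\head{Hierarchies without successors.}
The logic $\FOt[<,\EQ]$ has a linear order $<$ and equivalences $E_1\subseteq E_2\subseteq\dots$. The logic $\FOt[\Pre]$ has total preorders ${\preceq_1}\subseteq{\preceq_2}\subseteq\dots$, and there $E_k$ denotes ${\preceq_k}\cap{\succeq_k}$. We treat both at once by allowing the input to declare some levels $k$ \emph{convex}, meaning that the $E_k$-classes must be intervals of $<$.

\begin{theorem}\label{t:one}
Satisfiability for $\FOt[<,\EQ]$ and for $\FOt[\Pre]$ is \NExp-complete. The bound for $\FOt[<,\EQ]$ still holds when an arbitrary set of levels is declared convex.
\end{theorem}

\head{Successors and an independent order.}
The logic $\FOt[\Suc]$ extends $\FOt[\Pre]$ by relations $\cS_k(x,y)$, saying that the $E_k$-class of $y$ immediately follows that of $x$. Let $\FOt[<,\Suc]$ be its extension by a linear order $<$ unrelated to the preorders. If $<$ compares priorities and the $E_2$-classes are transactions, we can ask that every failure be repaired in the next transaction at a higher priority:
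\[
\forall x.\ \mathrm{fail}(x)\to\exists y.\ \cS_2(x,y)\wedge x<y\wedge\mathrm{repairs}(y,x).
\]

\begin{theorem}\label{t:two}
Satisfiability and finite satisfiability for $\FOt[<,\Suc]$ are \ExpSpace-complete. Both problems are already hard for $\FOt[\Suc]$ with one preorder, and for \FOt{} with two linear orders. Hence both are \ExpSpace-complete for these two fragments too.
\end{theorem}

\head{Betweenness.}
The upper bound comes from a more general logic, \Bet. It has two linear orders $\sqsubset$ and $<$. For each unary symbol $P$ and $i\in\{1,2\}$ it also has an atom $B^i_P(x,y)$, saying that $x\sqsubset y$ and at least $i$ elements strictly $\sqsubset$-between $x$ and $y$ satisfy $P$.

\begin{theorem}\label{t:three}
Satisfiability and finite satisfiability for \Bet{} are in \ExpSpace.
\end{theorem}

\subsection{Related Work}

\head{Finite models.}
Finite satisfiability is \NExp-complete for $\FOt[<,\EQ]$ and $\FOt[\Pre]$, and \ExpSpace-complete for $\FOt[\Suc]$~\cite{FKM}. Schwentick and Zeume~\cite{SZ} proved \ExpSpace-completeness for one total preorder, its successor and a linear order, with only unary common symbols. For two linear orders, one of them with its successor, and arbitrary common symbols, Zeume and Harwath~\cite{ZH} gave a 2-\NExp{} bound. Bednarczyk, Kojelis and Szyma\'nski~\cite{BKS} recently improved it to \ExpSpace, and proved hardness for two linear orders. Krebs, Lodaya, Pandya and Straubing~\cite{KLPS} showed \ExpSpace-completeness of \FOt{} with betweenness on finite words. Theorem~\ref{t:three} gives a common generalisation of these \ExpSpace{} upper bounds and extends it to infinite structures. There is little room to go further: finite satisfiability is undecidable with two total preorders~\cite{SZ}, and with two linear orders and both successors~\cite{Man}.

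\head{Infinite models.}
Otto~\cite{Otto} proved \NExp-completeness for one linear order. The closest earlier result is due to Toru\'nczyk and Zeume~\cite{TZ}. They decide countable satisfiability for \FOt{} with a tree order, atoms definable from it in monadic second-order logic, and a further linear order. \emph{Decidability} of the three logics of~\cite{FKM} can be derived from their theorem, so our contribution is the complexity. As noted in~\cite{FKM}, it had not been determined even for two linear orders. Michaliszyn and Witkowski~\cite{MW} treat many successor relations on infinite structures, without access to the orders.

\head{Techniques.}
We use the cyclic assignment of witnesses of Gr\"adel, Kolaitis and Vardi~\cite{GKV}, and the extremal elements familiar from~\cite{Otto,SZ,FKM}. Common binary symbols are also eliminated in~\cite{TZ}, but at doubly exponential cost (see~\cite{BKS}). Our last step is a reduction to temporal logic over the reals, which also serves this purpose in recent work on \FOt{} with a transitive relation~\cite{Trans}. Chains of Boolean states appear in the quasimodels for G\"odel temporal logic~\cite{ADFM}. The ranks in Section~\ref{s:formula} are a dense-time relative of the latest appearance record~\cite{GH}.

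\subsection{Outline of Technical Sections}

Section~\ref{s:prelim} fixes notation and states the two complexity results we rely on. Sections~\ref{s:one} and~\ref{s:three} prove Theorems~\ref{t:one} and~\ref{t:three}, independently of each other. Section~\ref{s:two} derives Theorem~\ref{t:two}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and Scott Normal Form}

We write $[k]=\{1,\dots,k\}$. A \emph{$1$-type} is a complete atomic description of one element, and a \emph{$2$-type} is one of an ordered pair of distinct elements. The set of $1$-types is $\AAA$. \emph{Exponential} means $2^{\mathrm{poly}(|\varphi|)}$.

By the usual polynomial-time transformation~\cite{PH,FKM}, which preserves satisfiability over each domain, we assume that the input is in \emph{Scott Normal Form}
\[
\varphi=\forall x,y.\,\psi_0(x,y)\ \wedge\ \bigwedge_{m=1}^{M}\forall x\exists y.\,\psi_m(x,y),
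\]
with $M\ge1$ and all $\psi_m$ quantifier-free and constant-free. A $2$-type is \emph{admissible} if it entails $\psi_0(x,y)\wedge\psi_0(y,x)$. All our semantic constraints are first-order, so a satisfiable sentence has a countable (possibly finite) model.

\subsection{Known Results}

Let $\FOt[\EQ]$ be \FOt{} with nested equivalences and no order.

\begin{fact}[{\cite[Theorem~4]{FKM}}]\label{f:eq}
Satisfiability for $\FOt[\EQ]$ is in \NExp.
\end{fact}

Temporal formulas are built from propositions by Boolean connectives and the operators $\U$ and $\Si$. Propositions denote arbitrary subsets of $\mathbb R$. The formula $p\U q$ holds at $t$ if $q$ holds at some $t'>t$ and $p$ holds throughout $(t,t')$. The operator $\Si$ is its mirror image. Thus $p\U\top$ says that $p$ holds on a \emph{right neighbourhood} of $t$, that is, on some interval $(t,t')$.

\begin{fact}[Reynolds~\cite{Rey}]\label{f:rtl}
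Satisfiability of temporal formulas over $\mathbb R$ is in \textsc{PSpace}.
\end{fact}

One can express that a formula holds at all times. We may therefore name subformulas by fresh propositions, and measure a formula by its number of distinct subformulas.

\section{Proof of Theorem~\ref{t:one}}\label{s:one}

Fix a sentence $\varphi$ over $<,E_1,\dots,E_K$, and a set of convex levels. Let $E_0$ be the identity, counted as convex, and let $E_{K+1}$ be the universal relation. For $0\le k\le K$, let $k^-$ be the greatest convex level that is at most $k$. We write $[a]_k$ for the \emph{$k$-class} of $a$, and regard classes with different indices as distinct. The \emph{children} of a $(k+1)$-class are the $k$-classes inside it. A pair, or a $2$-type, has \emph{level $k$} if it is in $E_{k+1}$ but not in $E_k$.

The idea is to replace the order by numbers with polynomially many bits. Put $N=4(K+1)^2|\AAA|^{K+1}$. Consider a structure that interprets all symbols of $\varphi$ except $<$. Suppose that, for $0\le k\le K$, each element $a$ has a number $\nu_k(a)\in\{0,\dots,N\}$, and each $k$-class is declared either \emph{ordinary} or \emph{royal}.

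A pair $(a,b)$ of level $k$ is \emph{tied} if $\nu_k(a)=\nu_k(b)$, and \emph{decided} otherwise. The \emph{intended type} of a decided pair is its $2$-type, completed by ordering $a$ and $b$ according to $\nu_k$. For any $a,b$, a \emph{$k$-option} for $(a,b)$ is an admissible $2$-type of level $k$ that gives $x$ and $y$ the $1$-types of $a$ and $b$. The structure is a \emph{sketch} if the following hold for all $a,b,k$.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{q1} $\nu_k$ is constant on $k^-$-classes.
\item\label{q2} Let $k$ be non-convex. If $aE_kb$ and $\nu_k(a)<\nu_k(b)$, then $\nu_{k-1}(a)<\nu_{k-1}(b)$. If $[a]_k$ is royal, then $\nu_{k-1}(a)=\nu_k(a)$.
\item\label{q3} If $(a,b)$ has level $k$ and is tied, then $[a]_j$ is ordinary for some $j$ with $k^-\le j\le k$.
\item\label{q4} Realised $1$-types entail $\psi_0(x,x)$, and intended types are admissible.
\item\label{q5} Suppose that $aE_{k+1}b$ and $\nu_k(a)\le\nu_k(b)$, and that $[a]_k\ne[b]_k$ or $[a]_k$ is ordinary. Then some $k$-option for $(a,b)$ contains $x<y$.
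\item\label{q6} For every $m\in[M]$, the $1$-type of $a$ entails $\psi_m(x,x)$, or $\psi_m$ is entailed by the intended type of some decided pair $(a,c)$, or by a $j$-option for some tied pair $(a,c)$ of level $j$.
\end{enumerate}

\begin{lemma}\label{l:sketch}
The sentence $\varphi$ has a model respecting the convex levels if and only if it has a sketch.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t:one}]
Sketches are defined by an $\FOt[\EQ]$ sentence of polynomial size. The numbers are written in binary using unary predicates, and further unary predicates mark the ordinary classes. Choosing an option amounts to choosing truth values for $R(x,y)$ and $R(y,x)$, for each common binary $R$, and in \ref{q6} also for $x<y$. We store these values in fresh binary atoms on $(x,y)$, using separate symbols for each level and each conjunct. Fact~\ref{f:eq} now gives the upper bound.

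For $\FOt[\Pre]$, declare all levels convex and replace $x\preceq_ky$ by $x<y\vee xE_ky$. This is correct because any linear order refining $\preceq_1$ makes all classes intervals, and conversely nested convex equivalences induce nested total preorders. Hardness is inherited from \FOt{} (see~\cite{GKV}).
\end{proof}

We now prove the two directions of Lemma~\ref{l:sketch}.

\head{From a model to a sketch.}
Let $\mathfrak A\models\varphi$ and let $C$ be a $(k+1)$-class. For $Y\subseteq C$, put
\[
\up Y=\{a\in A: a>y\text{ or }aE_{k^-}y\text{ for some }y\in Y\}.
\]
By convexity this is a final segment of $(A,<)$ and a union of $k^-$-classes. Let $C_\alpha$ be the set of elements of $C$ of $1$-type $\alpha$. Declare a child $D$ of $C$ royal if $\up(C_\alpha\setminus D)\ne\up C_\alpha$ for some $\alpha$.

For distinct children $D,D'$, the segments $\up(C_\alpha\setminus D)$ and $\up(C_\alpha\setminus D')$ are comparable and their union is $\up C_\alpha$. Hence each $\alpha$ makes at most one child royal.

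Going upwards in the hierarchy, define a family $\cG(C)$ of final segments. It contains $\up(C_\alpha\setminus D)$ for all $\alpha$ and all children $D$. In addition, for each royal child $D$, it contains
\begin{itemize}
\item the segments $\up D$ and $\up D\setminus D$, if $k$ is convex;
\item all members of $\cG(D)$, if $k$ is not convex.
\end{itemize}
Going downwards, put $\cF(C)=\cG(C)\cup\cF(C')$ if $C$ has a parent $C'$ and $k+1$ is not convex. Otherwise put $\cF(C)=\cG(C)$. Each class contributes at most $4|\AAA|$ segments of its own and has at most $|\AAA|$ royal children. So $|\cG(C)|\le4(K+1)|\AAA|^{K+1}$ and $|\cF(C)|\le N$.

Let $\nu_k(a)$ be the number of members of $\cF([a]_{k+1})$ that contain $a$. These segments are unions of $k^-$-classes, which gives \ref{q1}. For non-convex $k$ we have $\cF([a]_k)\supseteq\cF([a]_{k+1})$, with equality if $[a]_k$ is royal. This gives \ref{q2}.

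If $[a]_j$ is royal for all $j$ with $k^-\le j\le k$, then $\cF([a]_{k+1})$ contains both segments delimiting $[a]_{k^-}$. So no pair $(a,b)$ of level $k$ is tied, which is \ref{q3}. Intended types are the actual $2$-types in $\mathfrak A$, so \ref{q4} and \ref{q6} hold.

For \ref{q5}, let $C=[a]_{k+1}$, let $\alpha$ be the $1$-type of $a$, and put $Y=C_\alpha\setminus[b]_k$. Then $a\in\up Y$, either because $a\in Y$, or because $[b]_k=[a]_k$ is ordinary and so $\up Y=\up C_\alpha$. Since $\up Y\in\cF(C)$ and $\nu_k(a)\le\nu_k(b)$, also $b\in\up Y$. As $Y$ avoids $[b]_k$, some $y\in Y$ satisfies $y<b$. The $2$-type of $(y,b)$ is the required option.

\head{From a sketch to a model.}
Take a countable sketch. Assign to its ordinary classes $D$ pairwise disjoint dense sets $Q_D\subseteq\mathbb Q\setminus\{0\}$, and put $Q_D=\{0\}$ for royal $D$. The new domain consists of the \emph{copies}
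\[
\tilde a=(a,q_0,\dots,q_K)\qquad\text{with } q_j\in Q_{[a]_j}.
\]
A copy of $a$ has the $1$-type of $a$. Copies of $a$ and $b$ are $E_k$-related if $aE_kb$ and their indices $q_j$ agree for all $j\ge k$.

Define the key $\kappa_k(\tilde a)=(\nu_k(a),q)$, where $q$ is the last nonzero entry of $q_{k^-},\dots,q_k$, or $0$ if there is none. Keys are compared lexicographically. Copies are ordered lexicographically by $(\kappa_K,\dots,\kappa_0)$.

\begin{claim}\label{c:keys}
If $(\tilde a,\tilde b)$ has level $k$, then $\kappa_k(\tilde a)\ne\kappa_k(\tilde b)$, and $\tilde a<\tilde b$ holds exactly when $\kappa_k(\tilde a)<\kappa_k(\tilde b)$.
\end{claim}

\begin{proof}
Suppose both keys equal $(\nu,q)$. If $q\ne0$, then $q$ identifies an ordinary $j$-class containing $a$ and $b$, with $j\le k$, and the indices at levels $j+1,\dots,k$ are zero. Then $\tilde aE_k\tilde b$, a contradiction. If $q=0$, then both indices at level $k$ are zero, so $(a,b)$ itself has level $k$. It is tied, contrary to \ref{q3}.

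For the second assertion it suffices to show that, if $\tilde aE_i\tilde b$ with $i\in[K]$, then $\kappa_i(\tilde a)<\kappa_i(\tilde b)$ implies $\kappa_{i-1}(\tilde a)<\kappa_{i-1}(\tilde b)$. For convex $i$, the two keys $\kappa_i$ are equal by \ref{q1}. Let $i$ be non-convex. If $[a]_i$ is ordinary, then the second entries of $\kappa_i$ agree and \ref{q2} applies. If it is royal, then $\kappa_{i-1}=\kappa_i$ on both copies, again by \ref{q2}.
\end{proof}

Thus $<$ is a linear order. Let $c$ be a convex level. For $k\ge c$, the key $\kappa_k$ is constant on $c$-classes. An element outside a $c$-class has the same level $k\ge c$ with all its members, so it lies on the same side of all of them. Hence $c$-classes are intervals.

It remains to interpret the common binary symbols. If $(\tilde a,\tilde b)$ has level $k$ and $(a,b)$ is a decided pair of level $k$, assign the intended type of $(a,b)$. This agrees with $<$ by Claim~\ref{c:keys}. It also supplies every witness that \ref{q6} obtains from a decided pair.

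Suppose instead that a witness for $\tilde a$ comes from a tied pair $(a,c)$ of level $k$. Consider the copies of $c$ that share the indices of $\tilde a$ above $k$. By \ref{q3}, applied to $(c,a)$, the second entries of their keys $\kappa_k$ range over a dense set. So infinitely many of them lie on each side of $\tilde a$, and none of these pairs has been assigned a type. Enumerate all such requirements. For each, pick an unused pair in the appropriate direction and assign the option from \ref{q6}.

Finally, let $\tilde a<\tilde b$ be a remaining pair, of level $k$. Then $\nu_k(a)\le\nu_k(b)$. If $aE_kb$, then the indices at level $k$ differ, so $[a]_k$ is ordinary. Hence \ref{q5} provides an admissible type. We have built a model of $\varphi$, and Lemma~\ref{l:sketch} is proved.

\section{Proof of Theorem~\ref{t:three}}\label{s:three}

Fix a sentence $\varphi$ of \Bet. Let $P_1,\dots,P_K$ be the predicates used in betweenness atoms, and include both $B^1_{P_i}$ and $B^2_{P_i}$ in the signature. The words \emph{left}, \emph{right} and \emph{between} refer to $\sqsubset$, and \emph{between} is strict. The words \emph{above} and \emph{below} refer to $<$. The \emph{profile} of a pair lists, for each $P_i$, the number of $P_i$-elements between its members, truncated at $2$. The profile and the two orders make up the \emph{position} of the pair, which determines its special atoms.

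We will use a finite set $\Lambda$ of \emph{labels}. Each label specifies, among other things, a \emph{colour} and a $1$-type entailing $\psi_0(x,x)$. A \emph{plane} is a nonempty countable set with two linear orders and a labelling by $\Lambda$. The \emph{description} of a pair $(a,b)$ of distinct elements is the tuple $(\lambda,\mu,s,v,\varepsilon)$, where
\begin{itemize}
\item $\lambda$ and $\mu$ are the labels of $a$ and $b$;
\item $s$ says whether $b$ is left or right of $a$, and $\varepsilon\in\{\up,\dn\}$ says whether it is above or below;
\item $v\in\{0,1,2\}^{K+2}$ is the profile, followed by the truncated numbers of elements between $a$ and $b$ having the colour of $a$ and the colour of $b$.
\end{itemize}
A \emph{table} is a partial map $T$ from descriptions to admissible $2$-types that respects $1$-types and positions, and commutes with reversing the pair. A plane \emph{obeys} $T$ if
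\begin{enumerate}[label=(P\arabic*)]
\item\label{p1} $T$ is defined on the description of every pair;
\item\label{p2} for all $a$ and $m\in[M]$, either the $1$-type of $a$ entails $\psi_m(x,x)$, or $T$ maps the description of some pair $(a,b)$ to a type entailing $\psi_m$.
\end{enumerate}

\begin{lemma}\label{l:table}
One can compute from $\varphi$, in exponential time, a set $\Lambda$ such that $\varphi$ has a (finite) model if and only if some table is obeyed by a (finite) plane.
\end{lemma}

\begin{lemma}\label{l:formula}
Given a table $T$, one can compute in time exponential in $|\varphi|$ a temporal formula that is satisfiable over $\mathbb R$ if and only if $T$ is obeyed by a plane. The same holds for finite planes.
\end{lemma}

Theorem~\ref{t:three} follows at once. Tables have exponential size, so we can enumerate them and apply Fact~\ref{f:rtl} to each formula within exponential space. The rest of this section proves the two lemmas.

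\subsection{Eliminating Common Binary Symbols}

We prove Lemma~\ref{l:table}. A plane obeying $T$ becomes a model when each pair receives the type given by $T$. For the converse, take a countable model $\mathfrak A$ with witness functions $f_1,\dots,f_M$. We will label $\mathfrak A$ and change its common binary relations so that the $2$-type of a pair depends only on its description.

A \emph{demand} is a pair $(a,m)$ with $f_m(a)\ne a$, and its \emph{type} is the $2$-type of $(a,f_m(a))$. An element $b$ is a \emph{candidate} for the demand if $b$ has the $1$-type of $f_m(a)$ and $(a,b)$ has the position of $(a,f_m(a))$. We call $b$ \emph{free for $a$} if $a\notin\{f_1(b),\dots,f_M(b)\}$. A demand $(a,m)$ is \emph{rich} if infinitely many of its candidates are free for $a$, and \emph{poor} otherwise.

\head{Close candidates.}
For $d\in A$, partition the elements $b\ne d$ into \emph{$d$-groups} according to their $1$-type, their side of $d$, and the profile of $(d,b)$. There are at most $\gamma=2\cdot3^K|\AAA|$ groups. If $d$ is between $a$ and $b$, then all members of the $d$-group of $b$ lie on the same side of $a$ and have the same profile with $a$. Define two sets.
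\begin{itemize}
\item $W(d)$ consists of those $b$ with fewer than $6M$ members of their $d$-group above them, or fewer than $6M$ below them.
\item $Z(d)$ consists of those $a$ for which there is $b$ such that at least $6M$ members of the $d$-group of $b$ lie above $b$, but fewer than $3M$ of the members above $b$ are free for $a$; or the same holds with ``below''.
\end{itemize}
Clearly $|W(d)|\le12M\gamma$. Also $|Z(d)|\le4M\gamma$. Indeed, suppose that $a_1,\dots,a_r$ enter $Z(d)$ through the same group and the direction ``above'', with associated elements $b_1,\dots,b_r$. Take $6M$ members of the group above the highest $b_i$. Each $a_i$ is a witness of more than $3M$ of them, so $3Mr<6M^2$ and $r<2M$.

If $e$ is between $d$ and $b$, then the $e$-group of $b$ is contained in its $d$-group. Hence
\begin{equation}\label{e:mono}
b\in W(d)\text{ and $e$ is between $d$ and $b$}\quad\Longrightarrow\quad b\in W(e).
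\end{equation}
Call $b$ \emph{close for $a$} if every $d$ between $a$ and $b$ satisfies $a\in Z(d)$ or $b\in W(d)$. A poor demand $(a,m)$ is \emph{kept} if $f_m(a)$ is close for $a$.

\begin{claim}\label{c:close}
A poor demand $(a,m)$ that is not kept has $3M$ candidates that are free and close for $a$.
\end{claim}

\begin{proof}
Let $b=f_m(a)$ and assume, by symmetry, that $b$ is above $a$. Let $D\neq\emptyset$ be the set of $d$ between $a$ and $b$ with $a\notin Z(d)$ and $b\notin W(d)$.

Take $d\in D$. At least $6M$ members of the $d$-group of $b$ lie above $b$, and all such members are candidates. At least $3M$ of them are free for $a$, since $a\notin Z(d)$. Only finitely many are free, since the demand is poor. Let $L(d)$ consist of the $3M$ highest free ones. Each $b'\in L(d)$ has fewer than $3M$ free members of the group above it. As $a\notin Z(d)$, it has fewer than $6M$ members above it altogether. So $L(d)\subseteq W(d)$.

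Only finitely many sets $L(d)$ occur. Hence there is $L$ such that every element of $D$ is, seen from $a$, at or beyond some $d\in D$ with $L(d)=L$. Let $b'\in L$ and let $e$ be between $a$ and $b'$. If $e$ is at or beyond such a $d$, then $b'\in W(e)$ by \eqref{e:mono}. Otherwise $e$ lies between $a$ and every element of $D$. Then $e\notin D$, and $b\notin W(e)$ by \eqref{e:mono}, so $a\in Z(e)$. Thus $b'$ is close for $a$.
\end{proof}

\head{New witnesses.}
We choose a candidate $g_m(a)$ for every demand, in three steps.

First, for kept demands put $g_m(a)=f_m(a)$.

Second, enumerate the rich demands, assigning \emph{phases} in $\mathbb Z_3$ and \emph{tags} in $[M]$ along the way. When treating $(a,m)$, give $a$ a phase if it has none. Choose as $g_m(a)$ a free candidate that has no phase yet and differs from $f_1(a),\dots,f_M(a)$. Give it the tag $m$ and the phase of $a$ plus one. In this step each element is chosen at most once, and the pairs used differ from each other and from those of the first step. Afterwards fill in the missing phases and tags arbitrarily.

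Third, for each remaining demand $(a,m)$, list the $3M$ unordered pairs $\{a,b\}$ provided by Claim~\ref{c:close}, and delete those already used. At most $M-1$ are used by other demands of $a$. At most one is used by a rich demand of another element. None is used by a kept demand of $b$, because $b$ is free for $a$. So each list retains at least $2M$ pairs, while each pair occurs in at most $2M$ lists. Any $r$ lists therefore contain at least $r$ pairs. Hall's theorem, which holds for arbitrary families of finite sets~\cite{Hall}, selects distinct pairs from the lists, and these define $g_m(a)$.

Two demands now use the same pair only if both are kept, and then they agree on its type. For every poor demand, $g_m(a)$ is close for $a$.

\head{Colours and labels.}
Let $J(b)$ consist of $b$ and all elements between $a$ and $b$, for all poor demands $(a,m)$ with $g_m(a)=b$. This is an interval of $\sqsubset$. If $d\in J(b)$, then $b=d$, or $b\in W(d)$, or $b=g_m(a)$ for some $m$ and some $a\in Z(d)$. So each $d$ lies in at most $N=1+12M\gamma+4M^2\gamma$ of these intervals.

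A finite family of intervals with overlap at most $N$ can be coloured with $N$ colours so that intersecting intervals get different colours. By compactness, so can the whole family. Give $b$ the colour of $J(b)$. Then, for every poor demand, $g_m(a)$ is the \emph{nearest} element of its colour on the relevant side of $a$.

The label of $a$ records its $1$-type, colour, phase and tag. For each demand $(a,m)$ it also records its type, whether it is rich, and, if it is poor, the colour of $g_m(a)$. Let $\Lambda$ be the exponential set of all possible labels. Redefine the $2$-type of each pair by the first applicable rule.
\begin{enumerate}
\item If the pair is $\{a,g_m(a)\}$ for a poor demand $(a,m)$, use the type of this demand.
\item If the pair is $\{a,b\}$, where $b$ has tag $m$, the phase of $b$ is that of $a$ plus one, and $b$ is a candidate for a rich demand $(a,m)$, use the type of this demand.
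\item Otherwise use an admissible type fixed in advance for the given $1$-types and position. One exists because the pair had one in $\mathfrak A$.
\end{enumerate}
Rule~2 cannot apply in both directions. Each rule depends only on the description of the pair; for Rule~1 this follows from the nearest-element property. Poor demands are satisfied by Rule~1. A rich demand is satisfied by Rule~2, because its pair does not fall under Rule~1. The rules thus define a table obeyed by the labelled structure. The domain is unchanged, so Lemma~\ref{l:table} follows.

\subsection{Replacing the Second Order by Thresholds}

Fix a table $T$. We will lay out $\sqsubset$ along the real line and represent $<$ by its final segments. A single final segment is a temporal proposition, but we need infinitely many. They will be handled through the finitely many states they induce at each time.

\head{Tests.}
A \emph{line} is a partial labelling of $(0,1)$ by $\Lambda$. Labelled times are called \emph{points}. Let $X$ be an additional proposition. \emph{Positive tests} are generated by
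\[
\theta::=X\mid\theta\vee\theta\mid q\wedge\theta\mid p\U\theta\mid p\Si\theta,
\]
where $p,q$ are conditions on the current label or its absence, and $p$ also requires the current time to lie in $(0,1)$. \emph{Negative tests} are generated in the same way from $\neg X$.

For all $\lambda,\mu,s,v$ we construct a positive test $\high_{\lambda\mu sv}$. It will hold at $t$ exactly when there is a $\mu$-point $t'\in X$ on side $s$ of $t$ such that the points between $t$ and $t'$ have the counts $v$. The last two counts refer to the colours of $\lambda$ and $\mu$.

Say that $s$ is ``right''; for ``left'' use $\Si$. Let $\Lambda_j$ be the set of labels counted by $v_j$, and call $j$ \emph{exact} if $v_j<2$. Let $p$ say that the time is in $(0,1)$ and has no label in $\Lambda_j$ for any exact $j$. For $w\le v$ and a label $\xi$, obtain $w-\xi$ by decrementing every positive $w_j$ with $\xi\in\Lambda_j$. Say that $\xi$ \emph{fits} $w$ if $w-\xi\ne w$, and $w_j>0$ for each exact $j$ with $\xi\in\Lambda_j$. Put
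\[
z_0=p\U(\mu\wedge X),\qquad z_w=p\U\bigvee_{\xi\text{ fits }w}(\xi\wedge z_{w-\xi})\quad\text{for }w\ne0.
\]
By induction, $z_w$ asks for a $\mu$-point $t'>t$ in $X$ such that $(t,t')$ contains exactly $w_j$ points labelled in $\Lambda_j$ for exact $j$, and at least $w_j$ for other $j$. For the inductive step, select $w_j$ such points for each $j$ and split the interval at the first selected point. So we can take $\high_{\lambda\mu sv}=z_v$. Replacing $X$ by $\neg X$ gives a negative test $\low_{\lambda\mu sv}$.

Let $R=R^+\cup R^-$ consist of all these positive and negative tests and their subtests. It has exponential size.

\head{Frames and runs.}
A \emph{state} is a subset of $R$. Write $S\le S'$ if $S\cap R^+\subseteq S'\cap R^+$ and $S\cap R^-\supseteq S'\cap R^-$. A chain of states has at most $n=|R|+1$ members. A state is \emph{coherent at $t$} if
\begin{itemize}
\item it contains exactly one of $X$ and $\neg X$;
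\item it evaluates $\theta\vee\theta'$ and $q\wedge\theta$ correctly, given the label at $t$;
\item it contains $p\U\theta$ (or $p\Si\theta$) only if $p$ holds on a right (or left) neighbourhood of $t$.
\end{itemize}
A \emph{frame} consists of a line, a nonempty chain $\cC(t)$ of coherent states for each $t\in[0,1]$, and a set of \emph{marked} times for each test of the form $p\U\theta$ or $p\Si\theta$.

A \emph{run} on a closed interval $I\subseteq[0,1]$ is a function $H$ with $H(t)\in\cC(t)$ that satisfies the following conditions for each test $z=p\U\theta$, and their mirror images for each test $p\Si\theta$. Marks are those of the test in question. In the first two conditions, $t<t'$ are times in $I$ such that $p$ holds on $(t,t')$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{r1} If $\theta\in H(t')$, or if $p$ holds at $t'$ and $z\in H(t')$, then $z\in H(t)$.
\item\label{r2} If $z\in H(t)$, then either $\theta\in H(t'')$ for some marked $t''\in(t,t']$, or $p$ holds at $t'$ and $z\in H(t')$.
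\item\label{r3} Only finitely many $t\in I$ are \emph{exceptional}, meaning that $t$ is marked, $p$ holds at $t$, $z\in H(t)$ and $\theta\notin H(t)$.
\end{enumerate}
A run on $[0,1]$ is \emph{full}. Let the \emph{range} of $t$ be the set of $t'>t$ such that $p$ holds on $(t,t')$. For $I=[0,1]$, conditions \ref{r1} and \ref{r2} together are equivalent to
\begin{equation}\label{e:full}
\begin{aligned}
z\in H(t)&\iff\theta\in H(t')\text{ for some $t'$ in the range of $t$}\\
&\iff\theta\in H(t')\text{ for some marked $t'$ in the range of $t$.}
\end{aligned}
\end{equation}
To obtain the marked witness, apply \ref{r2} with $t'$ the maximum of the range; its second alternative then contradicts coherence. The other implications are immediate. So a full run $H$ gives the true values of all tests when $X$ is interpreted as $X_H=\{t:X\in H(t)\}$.

Condition \ref{r3} is what makes the next two claims true.

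\begin{claim}\label{c:lattice}
The pointwise maximum and minimum of two full runs $H_1,H_2$ are full runs.
\end{claim}

\begin{proof}
Consider $z=p\U\theta$; the case of $\Si$ is symmetric. The tests $z$ and $\theta$ have the same sign, and on tests of this sign each operation acts as union or as intersection. A time exceptional for the result is exceptional for $H_1$ or $H_2$, so \ref{r3} holds. The only nontrivial part of \eqref{e:full} is the existence of a marked witness for the intersection.

Suppose that $z\in H_1(t)\cap H_2(t)$, but no marked time in the range of $t$ has $\theta$ in both runs. Take marked witnesses $t_1,t_2$ for $H_1,H_2$, say with $t_1<t_2$. Then $p$ holds at $t_1$, we have $z\in H_2(t_1)$, and $\theta\in H_1(t_1)\setminus H_2(t_1)$. Since these two states are comparable, $z\in H_1(t_1)$ too. So $t_1$ is exceptional for $H_2$, and it satisfies our assumption on $t$. Iterating produces infinitely many times exceptional for $H_1$ or $H_2$, a contradiction.
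\end{proof}

\begin{claim}\label{c:glue}
\begin{enumerate}[label=(\alph*)]
\item Runs on $[b,c]$ and $[c,d]$ that agree at $c$ combine into a run on $[b,d]$.
\item Let $H,H'$ be runs on $[c,1]$ that agree at times $t>c$ arbitrarily close to $c$. Then the function equal to $H$ at $c$ and to $H'$ on $(c,1]$ is a run.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), conditions \ref{r1} and \ref{r2} for times $t<c<t'$ follow from those for $(t,c)$ and $(c,t')$.

For (b), the same composition shows that it suffices to check the pairs $(c,t')$ with $t'$ near $c$. Fix $z=p\U\theta$ or $z=p\Si\theta$. There is nothing to check unless $p$ holds on some interval $(c,e)$. By \ref{r1}, the truth value of $z$ is monotone on $(c,e)$ in each run. After decreasing $e$, it is constant there in each run, and the two constants are equal. By \ref{r3} we may also assume that $(c,e)$ contains no time exceptional for either run.

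If the constant is ``false'', then $\theta$ is false on $(c,e)$ in both runs, by \ref{r1}. If it is ``true'', then $\theta$ is true at all marked times of $(c,e)$ in both runs. In either case the runs agree on $(c,e)$ about $z$, about ``$\theta$ or $z$'', and about ``marked and $\theta$''. Conditions \ref{r1} and \ref{r2} depend on nothing else there, so they are inherited from $H$.
\end{proof}

\head{Good frames.}
A frame is \emph{good} if it has a point, and the following hold at every point $t$, where $\lambda$ is the label of $t$.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g1} If $T(\lambda,\mu,s,v,\up)$ is undefined, then some state in $\cC(t)$ contains $X$ but not $\high_{\lambda\mu sv}$. If $T(\lambda,\mu,s,v,\dn)$ is undefined, then some state in $\cC(t)$ contains $\neg X$ but not $\low_{\lambda\mu sv}$.
\item\label{g2} For each $m\in[M]$ such that $\lambda$ does not entail $\psi_m(x,x)$, there are $\mu,s,v$ and $S\in\cC(t)$ such that either $T(\lambda,\mu,s,v,\up)\models\psi_m$ and $\neg X,\high_{\lambda\mu sv}\in S$, or $T(\lambda,\mu,s,v,\dn)\models\psi_m$ and $X,\low_{\lambda\mu sv}\in S$.
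\item\label{g3} Every state in $\cC(t)$ is the value at $t$ of a full run.
\end{enumerate}

\begin{lemma}\label{l:toframe}
If a plane obeys $T$, then there is a good frame whose points are the elements of the plane.
\end{lemma}

\begin{proof}
Embed the order $\sqsubset$ into $(0,1)$. Let $X_1,X_2,\dots$ enumerate, possibly with repetitions, the final segments $\{b:b\ge a\}$ and $\{b:b>a\}$ of the second order. Let $H_l(t)$ be the set of tests true at $t$ when $X=X_l$, and put $\cC(t)=\{H_l(t):l\ge1\}$. These states are coherent, and they form a chain because the sets $X_l$ do.

To define the marks of $z=p\U\theta$, take a sequence $q_1,q_2,\dots$ that lists every rational in $(0,1)$ infinitely often. For each $i$, consider the indices $l\le i$ with $z\in H_l(q_i)$. If there are any, mark a time $t_i$ in the range of $q_i$ with $\theta\in H_l(t_i)$ for all these $l$. Such a time exists: take a witness for the smallest of the sets $X_l$ if $z$ is positive, and for the largest if $z$ is negative. The marks for $\Si$ are symmetric.

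If $z\in H_l(t)$, pick a rational $q$ between $t$ and a witness, and pick $i\ge l$ with $q_i=q$. Then $t_i$ is a marked witness for $t$, so \eqref{e:full} holds. Next let $i\ge l$, and suppose that $p$ holds at $t_i$ and $z\in H_l(t_i)$. Then $z\in H_l(q_i)$, so $\theta\in H_l(t_i)$. Thus only $t_1,\dots,t_{l-1}$ can be exceptional for $H_l$. Hence every $H_l$ is a full run, and \ref{g3} holds.

At a point $a$, take the state induced by $\{b:b\ge a\}$ where \ref{g1} or \ref{g2} asks for $X$, and the state induced by $\{b:b>a\}$ where it asks for $\neg X$. The two conditions then follow from \ref{p1} and \ref{p2}.
\end{proof}

\begin{lemma}\label{l:toplane}
Given a good frame, some set of its points carries a plane obeying $T$.
\end{lemma}

\begin{proof}
We first show that a finite chain of full runs, ordered pointwise, can be extended to pass through any state $S\in\cC(t)$ at any point $t$. Suppose that no member passes through $S$. Let $H^-$ be the greatest member with $H^-(t)<S$, and let $H^+$ be the least with $H^+(t)>S$. Take a full run $H$ with $H(t)=S$, and add
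\[
\max\bigl(H^-,\min(H,H^+)\bigr),
\]
omitting $H^-$ or $H^+$ if it does not exist. This is a full run by Claim~\ref{c:lattice}. It passes through $S$ and is comparable with every member.

Starting from one point, we can therefore build, in $\omega$ finite stages, a set $D$ of points and a chain $\cH$ of full runs with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $t\in D$, every state in $\cC(t)$ is taken by a member of $\cH$.
\item If $t\in D$, $H\in\cH$, and $H(t)$ contains a test $\high_{\lambda\mu sv}$ or $\low_{\lambda\mu sv}$, then $D$ contains a point witnessing this test for $X=X_H$.
\item Between any two members of $D$, the truncated count of each $P_i$ and of each colour is the same in $D$ as on the whole line.
\end{enumerate}
Let $\sqsubset$ be the order of the reals on $D$. Put $t$ below $t'$ whenever some $X_H$, for $H\in\cH$, contains $t'$ but not $t$. The sets $X_H$ form a chain, so this relation extends to a linear order on $D$.

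Suppose that $(t,t')$ has a description $(\lambda,\mu,s,v,\up)$ on which $T$ is undefined. By \ref{g1} and (i), some $H\in\cH$ has $t\in X_H$ and $\high_{\lambda\mu sv}\notin H(t)$. By (iii), $t'\notin X_H$. So $t'$ is below $t$, a contradiction. The case of $\dn$ is symmetric, which proves \ref{p1}. Condition \ref{p2} follows from \ref{g2} and (i)--(iii).
\end{proof}

\subsection{Expressing Goodness in Temporal Logic}\label{s:formula}

We now prove Lemma~\ref{l:formula}. The difficulty is \ref{g3}, which asks for a separate run for each point and state. We will merge these runs so that $n$ of them suffice at any time.

\head{The formula.}
Two propositions $\mathrm{start}$ and $\mathrm{end}$ each hold exactly once, in this order. After rescaling, they hold at $0$ and $1$. Further propositions encode the labels, the marks, and a list $S_1(t),\dots,S_n(t)$ enumerating $\cC(t)$, possibly with repetitions. A formula of exponential size says that these data form a frame with at least one point, satisfying \ref{g1} and \ref{g2}.

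Add propositions $o_1,\dots,o_n$, false outside $(0,1)$. For $l,i,l'\in[n]$ we need a formula $\Leg(l,i,l')$ that has the following meaning at a time $c\in[0,1]$:
\begin{quote}
There is $d>c$ such that $o_i$ holds on $(c,d)$ and fails at $d$, and the function equal to $S_l$ at $c$, to $S_i$ on $(c,d)$ and to $S_{l'}$ at $d$ is a run on $[c,d]$.
\end{quote}
The existence of $d$ is expressed by $o_i\U\neg o_i$. Each instance of \ref{r1} or \ref{r2} forbids a \emph{pattern} $(A,B,C)$: times $t<t'$ with $A$ at $t$, $B$ on $(t,t')$ and $C$ at $t'$. Writing $\mathrm{mk}$ for ``marked'', the patterns for $z=p\U\theta$ are
\[
\bigl(\neg z,\ p,\ \theta\vee(p\wedge z)\bigr)\quad\text{and}\quad
\bigl(z,\ p\wedge\neg(\mathrm{mk}\wedge\theta),\ \neg(\mathrm{mk}\wedge\theta)\wedge\neg(p\wedge z)\bigr).
\]
For $z=p\Si\theta$, exchange the first and third components. Let $A_i$ be the propositional formula evaluating $A$ in the state $S_i$, and similarly for $B$ and $C$. A pattern occurs in our function exactly when
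\[
(A_l\wedge V)\vee\bigl(o_i\U(o_i\wedge A_i\wedge V)\bigr),\qquad\text{where }
V=(o_i\wedge B_i)\U\bigl((o_i\wedge C_i)\vee(\neg o_i\wedge C_{l'})\bigr).
\]
For \ref{r3}, let $e_i$ say that the current time is exceptional for the given test in the state $S_i$. A subset of $(c,d)$ is finite exactly when it has no accumulation point in $[c,d]$. So \ref{r3} is expressed by
\[
(\neg e_i\U\top)\ \wedge\ \neg\bigl(o_i\U(o_i\wedge\neg(\neg e_i\U\top))\bigr)\ \wedge\ \neg\bigl(o_i\U\neg(\neg e_i\Si\top)\bigr).
\]
This completes the definition of $\Leg$. By induction on $j\in[n+1]$, put
\[
\Go_l^{j}=\mathrm{end}\ \vee\bigvee_{1\le i<j}\ \bigvee_{l'\in[n]}\Bigl(\Leg(l,i,l')\wedge\bigl(o_i\U(\neg o_i\wedge\Go_{l'}^{i})\bigr)\Bigr).
\]
Our formula requires $\Go_l^{n+1}$ at every point, for all $l\in[n]$. It also includes the mirror image of this requirement, which uses its own enumeration of $\cC(t)$ and its own propositions $o_i$. The total number of distinct subformulas is exponential in $|\varphi|$.

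\head{Soundness.}
If $\Go_l^{n+1}$ holds at a point $t$, then Claim~\ref{c:glue}(a) joins at most $n$ legs into a run on $[t,1]$ that starts in $S_l(t)$. The mirror requirement gives a run on $[0,t]$ that ends in this state. Joining the two proves \ref{g3}. So every model of the formula encodes a good frame, and Lemma~\ref{l:toplane} yields a plane obeying $T$.

\head{Completeness.}
Suppose that a plane obeys $T$. Lemma~\ref{l:toframe} gives a good frame with countably many points. By symmetry, it suffices to choose the lists $S_i(t)$ and the propositions $o_i$ for the requirement directed to the right. Enumerate the pairs $(t_k,\Sigma_k)$ in which $t_k$ is a point and $\Sigma_k\in\cC(t_k)$.

\begin{claim}\label{c:merge}
There are runs $G_k$ on $[t_k,1]$, with $G_k(t_k)=\Sigma_k$, such that any two of them that agree at a time $t$ agree on $[t,1]$.
\end{claim}

\begin{proof}
We proceed by induction on $k$. By \ref{g3}, there is a run $H$ on $[t_k,1]$ starting in $\Sigma_k$. If $H$ never agrees with an earlier run, put $G_k=H$. Otherwise let $c$ be the infimum of the times at which it does. If $H$ agrees with an earlier $G_j$ at $c$, choose this $j$. If not, choose $j<k$ such that $H$ agrees with $G_j$ at times arbitrarily close to $c$ on the right. In both cases $G_j$ is defined on $[c,1]$.

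Let $G_k$ follow $H$ on $[t_k,c]$ and $G_j$ on $(c,1]$. This is a run by Claim~\ref{c:glue}. Whenever $G_k$ agrees with an earlier run, it coincides with $G_j$ from that time on. The inductive hypothesis for $G_j$ finishes the proof.
\end{proof}

\begin{claim}\label{c:rank}
There are injections $\rho_t\colon\cC(t)\to[n]$, for $t\in[0,1]$, such that the \emph{rank} $\rho_t(G_k(t))$ is non-increasing in $t$ for every $k$.
\end{claim}

\begin{proof}
Each $\rho_t$ has finitely many possible values, and each constraint involves two times. By compactness it suffices to treat a finite set of times, which we do from left to right. If a state is reached along some $G_k$ from the preceding time, give it the least rank of a state from which it is so reached. By Claim~\ref{c:merge}, each state at the preceding time leads to at most one state, so these ranks are distinct. Give the remaining states unused ranks.
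\end{proof}

Let $S_i(t)$ be the state of rank $i$, or any member of $\cC(t)$ if there is none. Let $o_i$ hold at $t\in(0,1)$ if some $G_k$ is defined and has rank $i$ throughout an open interval containing $t$. The set of these times is open.

Fix a run $G=G_k$ and a time $c<1$ in its domain. By monotonicity, $G$ has a constant rank $i$ on a right neighbourhood of $c$. Let $(c,d)$ be the largest such interval. Then $o_i$ holds on $(c,d)$.

We claim that $o_i$ fails at $d$. Otherwise some $G_j$ has rank $i$ around $d$. It agrees with $G$ just before $d$, and hence from there on. So $G$ has rank $i$ beyond $d$, contradicting the choice of $d$.

Thus $\Leg(l,i,l')$ holds at $c$ whenever $G(c)=S_l(c)$ and $G(d)=S_{l'}(d)$. Moreover, either $d=1$ or the rank of $G$ after $d$ is less than $i$. By induction on $i$, it follows that $\Go_l^{j}$ holds at $c$ for all $j>i$. Every state at every point starts some $G_k$, so the formula is satisfied.

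\head{Finite planes.}
Add a conjunct saying that every time has a left and a right neighbourhood without points. It holds exactly when there are finitely many points. Lemmas~\ref{l:toframe} and~\ref{l:toplane} preserve finiteness. This completes the proof of Lemma~\ref{l:formula}, and of Theorem~\ref{t:three}.

\section{Proof of Theorem~\ref{t:two}}\label{s:two}

\head{Upper bound.}
We reduce $\FOt[<,\Suc]$ to \Bet{} by inserting separators between classes. Let $\varphi$ be in Scott Normal Form, with preorders $\preceq_1,\dots,\preceq_K$. Introduce a nonempty unary predicate $D$ for the original elements, and predicates $P_1\supseteq\dots\supseteq P_K$ disjoint from $D$. Require that
\[
\forall x,y.\ \bigl(P_1(x)\wedge P_1(y)\wedge x\sqsubset y\bigr)\to B^1_D(x,y).
\]
Relativise $\varphi$ to $D$, read $E_k$ as ${\preceq_k}\cap{\succeq_k}$, and substitute
\[
x\preceq_ky\ :=\ \neg B^1_{P_k}(y,x),\qquad\cS_k(x,y)\ :=\ B^1_{P_k}(x,y)\wedge\neg B^2_{P_k}(x,y).
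\]
In any model of the new sentence, the first formula defines nested total preorders on $D$. The second defines their successors, because any two separators have an element of $D$ between them.

Conversely, take a model of $\varphi$ and refine $\preceq_1$ to a linear order $\sqsubset$. Insert a separator after every proper nonempty initial segment that is a union of $E_1$-classes. Let it satisfy $P_k$ if the segment is a union of $E_k$-classes. Extend $<$ to the separators arbitrarily. The result satisfies the new sentence. Both constructions preserve finiteness, so Theorem~\ref{t:three} applies.

\head{Lower bounds.}
Hardness of finite satisfiability is known for both fragments~\cite{FKM,BKS}. The following reduction covers arbitrary models as well.

Fix an \ExpSpace-complete language and a deterministic machine that decides it, always halts, and uses $2^n$ cells, where $n$ is polynomial in the input length. A configuration is a word of length $2^n$ in which one symbol also carries the state. The next symbol in a cell is a function $\delta$ of its \emph{window}, consisting of the cell and its two neighbours.

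Using unary predicates, give each element an $n$-bit address, a window, a phase in $\mathbb Z_4$, and flags \emph{initial} and \emph{final}. Windows at the two extreme addresses contain the appropriate border symbols. Given formulas $\mathrm{Same}(x,y)$ and $\mathrm{Next}(x,y)$, a sentence of polynomial size expresses the following.
\begin{enumerate}
\item Some initial element has address $0$. Every initial element carries the window of the initial configuration at its address.
\item Every $x$ with address $i<2^n-1$ has some $y$ with $\mathrm{Same}(x,y)$, address $i+1$, the same phase and flags, and a consistently overlapping window.
\item Every non-final $x$ with address $0$ has some $y$ with $\mathrm{Next}(x,y)$, address $0$ and the next phase.
\item If $\mathrm{Next}(x,y)$ holds and $y$ has the same address as $x$ and the next phase, then the centre of the window of $y$ is $\delta$ of the window of $x$.
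\item No window contains the rejecting state. Windows of final elements contain no state other than the accepting one.
\end{enumerate}
For one preorder, take $\mathrm{Same}=E_1$ and $\mathrm{Next}=\cS_1$. For two linear orders, write $x\lhd y$ if $x$ precedes $y$ in both. Let both $\mathrm{Same}(x,y)$ and $\mathrm{Next}(x,y)$ mean $x\lhd y$ when $y$ has even phase, and $y\lhd x$ when $y$ has odd phase.

In any model, Items 1--3 produce a sequence of rows, which continues until a final row is reached. Every element of a row is $\mathrm{Next}$-related to every element of the following row. For two orders this follows from transitivity of $\lhd$, since consecutive rows grow in opposite directions from their first elements. By Item~4 the rows follow the computation, and by Item~5 the machine accepts.

Conversely, an accepting computation gives a finite model with one row per configuration. For one preorder, take the rows as consecutive classes. For two orders, make each row an interval in both, with addresses increasing in even rows and decreasing in odd rows. Arrange the rows as $1,0,3,2,5,4,\dots$ in the first order and as $\dots,5,6,3,4,1,2,0$ in the second. Then distinct rows are $\lhd$-comparable exactly when they are consecutive, with the odd row first, and all five items hold. This proves Theorem~\ref{t:two}.

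\section{Conclusion}

For each of $\FOt[<,\EQ]$, $\FOt[\Pre]$ and $\FOt[\Suc]$, general satisfiability has the same complexity as finite satisfiability. For the third logic, an independent linear order can be added at no cost in complexity. Our methods do not address two independent families of equivalences. The undecidability proof in~\cite{FKM} uses two chains of length two, and we leave open the case of one chain together with a single further equivalence.

\end{document}
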